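\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=.95in,vmargin=.95in]{geometry}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\dv}{\nabla\cdot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
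\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Weak and Strong Solutions for the Inertial Biot-Stokes System\\ via A Single Coercive Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An inertial Biot solid, coupled to an incompressible Stokes flow through Beavers-Joseph-Saffman conditions, is studied in 3D. Avalos, Gurvich and Webster proved that these dynamics generate a contraction semigroup when the storage coefficient $c_0$ is positive, and that finite energy weak solutions exist for every $c_0\ge0$. We give a short proof of both theorems, in which all $c_0\ge 0$ are treated together. One application of the Lax-Milgram lemma provides both the resolvent and particular solutions for a dense set of sources. The Stokes pressure is recovered by solving a scalar first order ODE. No saddle point theory, elliptic theory with rough boundary data, or singular limit is required. The argument also yields a semigroup for $c_0=0$, $H^2$ regularity on the domain of the generator, and the energy equality for weak solutions, whose uniqueness is reproved in one paragraph.
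\vskip.25cm
\noindent Keywords: fluid-poroelastic-structure interaction, Biot-Stokes system, Beavers-Joseph-Saffman, contraction semigroup, form methods
\vskip.25cm
\noindent {\em 2020 AMS MSC}: 74F10, 76S05, 47D06, 35D30
\end{abstract}

\section{Introduction}

Blood passing along living tissue and water passing over sediment are both instances of a viscous fluid in contact with a saturated, deformable porous body. The basic linear model for such a {\em filtration} joins the Stokes equations to Biot's equations across a fixed interface. When inertia is retained, the elastic displacement obeys a hyperbolic equation, and the energy controls its velocity only in $L^2$. The coupling conditions nevertheless involve the trace of that velocity. They also involve the trace of the Stokes pressure, which the energy does not control at all.

Avalos, Gurvich and Webster \cite{AGW} overcame these difficulties with a semigroup approach. Their main results are generation on the energy space for a positive storage coefficient $c_0$ \cite[Theorem 2.1]{AGW}, the resulting solution theory \cite[Corollary 2.2]{AGW}, and the existence of weak solutions for all $c_0\ge0$ \cite[Theorem 2.3]{AGW}.

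{\bf In brief}: we prove these three statements, for the same operator, data and notion of solution, from one coercive variational problem, namely \eqref{LM} below. Beyond elementary analysis, we use only the textbook facts stated in the Appendix.

\subsection{Literature Review and Discussion of the Proof}

Showalter \cite{showfiltration} treated the inertial filtration problem with a slightly compressible free fluid, using implicit evolution equations. Cesmelioglu \cite{Ces} applied a Galerkin method to the Navier-Stokes-Biot system with more regular data. For an incompressible fluid and finite energy data, the closest work is \cite{AGW}. Following \cite{AT,AD}, the pressure is there eliminated by Green's maps acting on boundary data in $H^{-1/2}$ and $H^{-3/2}$. The resolvent system is solved by the Babu\v{s}ka-Brezzi theorem, with an inf-sup condition drawn from the theory of the divergence equation on Lipschitz domains. Membership in the domain is then checked trace by trace. Weak solutions come from two successive weak compactness arguments, the second being the limit $c_0\searrow0$.

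Later treatments of multilayered \cite{ARW} and viscoelastic \cite{LLW} filtrations obtain their semigroups by the same scheme. For Stokes-Lam\'e dynamics, Avalos and Mu \cite{AM} replace the Green's maps by de Rham's theorem, and keep the Babu\v{s}ka-Brezzi step. Uniqueness of weak Biot-Stokes solutions was proved by Avalos and Webster \cite{AW}, through the adjoint of the generator for $c_0>0$ and a decoupling argument for $c_0=0$.

The proof given here is shorter than that of \cite{AGW} for three reasons.
\begin{itemize}
\item One Green identity shows that the equations and all interface conditions are {\em equivalent} to a variational identity on solenoidal fields (Lemma \ref{lem:var}). Dissipativity is then one line, and maximality is the Lax-Milgram lemma.
\item The fluid velocity is prescribed on only one wall, so the divergence can be inverted by integrating an ODE upward from that wall (Lemma \ref{lem:div}). This produces the pressure directly.
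\item Coercivity does not depend on $c_0$, and the Lax-Milgram lemma accepts data in a dual space. Hence rough sources that are exponential in time have explicit particular solutions. General weak solutions are limits of Cauchy sequences, and $c_0=0$ needs no separate argument.
\end{itemize}

Several of the underlying ideas are established ones. Variationally defined generators on solenoidal fields appear for fluid-structure interaction in \cite{BGLT}. Passing to a quotient when the energy degenerates is standard in the theory of degenerate evolutions and forms \cite{indiana,AtE}. The conclusion of Lemma \ref{lem:div} is known: up to the constant, it is the inf-sup condition of \cite{AGW}. See \cite{Fab} for general domains, and \cite{Wil} for a Fourier analysis of a channel with two no-slip walls. Proposition \ref{prop:reg} uses Nirenberg's difference quotients. The uniqueness proof is the classical time integration for wave equations \cite[Section 7.2]{evans}, used for a fluid-structure problem in \cite{KC}.

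\subsection{Notation}

Spaces are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm over the region where the arguments are defined, with a subscript $\Gamma_I$ on the interface. The $H^1$ norm is $\|\cdot\|_1$, duality pairings are $\langle\cdot,\cdot\rangle$, and $A\lesssim B$ means $A\le CB$ for a constant $C$. A vector $\mathbf a\in\mathbb R^3$ has tangential part $\mathbf a_\tau=(a_1,a_2,0)$. Finally, $\bD(\bv)=\frac12(\nabla\bv+\nabla\bv^T)$.

\subsection{Physical Configuration and Coupled Model}

The geometry is that of \cite{AGW}: two stacked unit boxes whose opposite lateral faces are identified. With $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, set
\[
\Omega_b=\mathbb T^2\times(0,1),\qquad \Omega_f=\mathbb T^2\times(-1,0),
\]
and let $\Gamma_b$, $\Gamma_I$, $\Gamma_f$ be the tori at heights $x_3=1,0,-1$. The unknowns are the displacement $\bu$ and pore pressure $p$ in $\Omega_b$, and the velocity $\bv$ and pressure $\pi$ in $\Omega_f$. We write $\bw$ for the elastic velocity $\bu_t$. Throughout, $\rho_b,\rho_f,\lambda,\mu,\alpha,k,\nu,\beta>0$ and $c_0\ge0$ are constants, and the stresses are
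\[
\sigma^E(\bu)=2\mu\bD(\bu)+\lambda(\dv\bu)\mathbf I,\qquad \sigma_b=\sigma^E(\bu)-\alpha p\mathbf I,\qquad \sigma_f=2\nu\bD(\bv)-\pi\mathbf I.
\]
For $0<t<T$, the system reads
\begin{equation}\label{system}
\begin{cases}
\rho_b\bu_{tt}-\dv\sigma_b=\bF_b,\qquad [c_0p+\alpha\dv\bu]_t-k\Delta p=S&\text{in }\Omega_b,\\
\rho_f\bv_t-\dv\sigma_f=\bF_f,\qquad \dv\bv=0&\text{in }\Omega_f,
\end{cases}
\end{equation}
with $\bu=\bo$, $p=0$ on $\Gamma_b$ and $\bv=\bo$ on $\Gamma_f$. On $\Gamma_I$ we impose
\begin{equation}\label{IC}
k\partial_3p=(\bw-\bv)_3,\qquad \sigma_b\be_3=\sigma_f\be_3=-\bth,\qquad\text{where }\ \bth\equiv p\,\be_3+\beta(\bv-\bw)_\tau .
\end{equation}
These are the four coupling conditions of \cite{AGW}. The first two equalities conserve mass and momentum. The normal and tangential parts of $\sigma_f\be_3=-\bth$ are the pressure balance and the Beavers-Joseph-Saffman law.

\subsection{Energy Balance}

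Put $a_E(\bu,\bxi)=(\sigma^E(\bu),\bD(\bxi))$ and $\|\bu\|_E^2=a_E(\bu,\bu)$. The energy and the accumulated dissipation are
\begin{align*}
e(t)&=\tfrac12\big[\|\bu\|_E^2+\rho_b\|\bu_t\|^2+c_0\|p\|^2+\rho_f\|\bv\|^2\big],\\
d_0^t&=\int_0^t\big[k\|\nabla p\|^2+2\nu\|\bD(\bv)\|^2+\beta\|(\bv-\bu_t)_\tau\|_{\Gamma_I}^2\big]\,ds .
\end{align*}
Every solution considered below will be shown to satisfy
\begin{equation}\label{balance}
e(t)+d_0^t=e(0)+\int_0^t\big[(\bF_b,\bu_t)+\langle S,p\rangle+\langle\bF_f,\bv\rangle\big]\,ds .
\end{equation}

\section{Definitions and Main Results}

\subsection{Spaces, Forms and the Operator}

For $i=b,f$, let $H^1_*(\Omega_i)$ consist of the $H^1$ functions vanishing on $\Gamma_i$. Define
\begin{gather*}
\bU=\mathbf H^1_*(\Omega_b),\qquad Q=H^1_*(\Omega_b),\\
\bV=\{\bv\in\mathbf L^2(\Omega_f):\dv\bv=0,\ v_3|_{\Gamma_f}=0\},\qquad \bV_1=\bV\cap\mathbf H^1_*(\Omega_f),\\
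W=\bU\times Q\times\bV_1,\qquad \widetilde W=\bU\times Q\times\mathbf H^1_*(\Omega_f),\qquad H=\mathbf L^2(\Omega_b)\times L^2(\Omega_b)\times\bV .
\end{gather*}
The letters $\bz$ and $\phi$ always denote triples $\bz=[\bw,p,\bv]$ and $\phi=[\bxi,q,\bzeta]$. With $\bth$ as in \eqref{IC}, set
\begin{align*}
m(\bz,\phi)={}&\rho_b(\bw,\bxi)+c_0(p,q)+\rho_f(\bv,\bzeta),\\
b(\bz,\phi)={}&k(\nabla p,\nabla q)+2\nu(\bD(\bv),\bD(\bzeta))+\alpha(\dv\bw,q)-\alpha(p,\dv\bxi)\\
&+(\bth,\bzeta-\bxi)_{\Gamma_I}+((\bw-\bv)_3,q)_{\Gamma_I}.
\end{align*}
Both forms are bounded on $\widetilde W$, by the trace theorem. When $\phi=\bz$, the terms coupling $p$ to the velocities cancel in pairs, so that
\begin{equation}\label{diag}
b(\bz,\bz)=k\|\nabla p\|^2+2\nu\|\bD(\bv)\|^2+\beta\|(\bv-\bw)_\tau\|^2_{\Gamma_I}.
\end{equation}

We give $H$ the inner product $m$. The energy space is $X=\bU\times H$, with inner product $a_E+m$ and elements $\by=[\bu,\bz]$. {\em If $c_0=0$, we identify elements of $H$ that differ only in the middle entry}, so that $H\cong\mathbf L^2(\Omega_b)\times\bV$. No identification is made in $W$.

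\begin{definition}\label{def:A}
An element $\by=[\bu,\bz]\in\bU\times W$ belongs to $\cD(\cA)$ if there are $\pi\in L^2(\Omega_f)$ and $\bg=[\bg_b,g_p,\bg_f]\in H$ such that
\begin{equation}\label{interior}
\dv\sigma_b=\rho_b\bg_b,\qquad k\Delta p-\alpha\dv\bw=c_0g_p,\qquad \dv\sigma_f=\rho_f\bg_f
\end{equation}
as distributions, and \eqref{IC} holds in $H^{-1/2}(\Gamma_I)$. In that case $\cA\by\equiv[\bw,\bg]$.
\end{definition}

The normal traces in \eqref{IC} exist by \eqref{interior} and (A2). In Section \ref{sec:domain} we show that $\cA$ is a well-defined operator in $X$, and that for $c_0>0$ it is the operator of \cite[Definition 2]{AGW}.

\begin{remark}
Derivatives are taken on the periodic slabs, so lateral periodicity is built into all spaces and equations. In particular, fields in $\bV$ have matching normal components on opposite lateral faces. The space $\bV$ of \cite{AGW} has to be read in this way as well. Indeed, this property survives $L^2$ limits of solenoidal fields, so $\cD(\cA)$ could not otherwise be dense.
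\end{remark}

\subsection{Definition of Weak Solutions}

Sources $F=[\bF_b,S,\bF_f]$ take values in $G=\mathbf L^2(\Omega_b)\times Q'\times\bV_1'$. They act on $W$ through
$\langle F,\phi\rangle=(\bF_b,\bxi)+\langle S,q\rangle+\langle\bF_f,\bzeta\rangle$.

\begin{definition}\label{def:weak}
Let $\by_0=[\bu_0,\bz_0]\in X$, with $\bz_0=[\bu_1,p_0,\bv_0]$, and let $F\in L^2(0,T;G)$. A weak solution is a triple $[\bu,p,\bv]$ with
\begin{gather*}
\bu\in L^\infty(0,T;\bU)\cap W^{1,\infty}(0,T;\mathbf L^2(\Omega_b)),\qquad \bv\in L^\infty(0,T;\bV)\cap L^2(0,T;\bV_1),\\
p\in L^2(0,T;Q),\qquad c_0^{1/2}p\in L^\infty(0,T;L^2(\Omega_b)),
\end{gather*}
such that $\bu(0)=\bu_0$ and, with $\bz=[\bu_t,p,\bv]$,
\begin{multline}\label{weak}
\int_0^T\big[a_E(\bu,\bxi)+b([\bo,p,\bv],\phi)-m(\bz,\phi_t)-b([\bu,0,\bo],\phi_t)\big]\,dt\\
=m(\bz_0,\phi(0))+b([\bu_0,0,\bo],\phi(0))+\int_0^T\langle F,\phi\rangle\,dt
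\end{multline}
for all $\phi\in C^1([0,T];W)$ vanishing near $t=T$.
\end{definition}

Written out, the terms involving $b$ are
\begin{align*}
a_E(\bu,\bxi)+b([\bo,p,\bv],\phi)={}&(\sigma_b,\nabla\bxi)+k(\nabla p,\nabla q)+2\nu(\bD(\bv),\bD(\bzeta))\\
&+(p,(\bzeta-\bxi)_3)_{\Gamma_I}-(v_3,q)_{\Gamma_I}+\beta(\bv_\tau,\bzeta-\bxi)_{\Gamma_I},\\
b([\bu,0,\bo],\phi)={}&\alpha(\dv\bu,q)+(u_3,q)_{\Gamma_I}-\beta(\bu_\tau,\bzeta-\bxi)_{\Gamma_I}.
\end{align*}
Thus \eqref{weak} is, term by term, the identity of \cite[Definition 1]{AGW}, with initial fluid content $c_0p_0+\alpha\dv\bu_0$.

\subsection{Statement of Main Results}

\begin{theorem}\label{th:1}
For every $c_0\ge0$, the operator $\cA$ generates a strongly continuous semigroup of contractions on $X$. For $\by_0\in\cD(\cA)$, the orbit $e^{\cA t}\by_0$ lies in $C([0,T];\cD(\cA))\cap C^1([0,T];X)$ and solves $\by_t=\cA\by$. For $\by_0\in X$ it is a generalized solution, that is, a limit of such orbits in $C([0,T];X)$.
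\end{theorem}

\begin{corollary}\label{coro}
Let $c_0>0$, $\by_0\in\cD(\cA)$ and $F\in H^1(0,T;H)$. Then \eqref{system}--\eqref{IC} has a unique strong solution $\by\in C([0,T];\cD(\cA))\cap C^1([0,T];X)$ with $\by(0)=\by_0$. It is a weak solution and satisfies \eqref{balance}.
\end{corollary}

\begin{theorem}\label{th:2}
Let $c_0\ge0$, $\by_0\in X$ and $F\in L^2(0,T;G)$. Then there is exactly one weak solution. It satisfies
\[
[\bu,\bu_t,p,\bv]\in C([0,T];X),\qquad (\bv-\bu_t)_\tau\in L^2(0,T;\mathbf L^2(\Gamma_I)),
\]
where the trace of $\bu_t$ means the time derivative of the trace of $\bu$. For all $t\in[0,T]$ the equality \eqref{balance} holds, and
\begin{equation}\label{estimate}
e(t)+d_0^t\lesssim e(0)+\int_0^t\|F\|_G^2\,ds,
\end{equation}
with a constant independent of $c_0$ and of the data.
\end{theorem}

Together these contain Theorem 2.1, Corollary 2.2 and Theorem 2.3 of \cite{AGW}. The parts of that corollary which concern weak solutions are included in Theorem \ref{th:2}. Uniqueness is due to \cite{AW}, where the $L^2$ regularity of the tangential velocity trace is part of the definition of a weak solution. We do not need that hypothesis.

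\section{Dynamics Operator}

\subsection{Recovery of the Fluid Pressure}

\begin{lemma}\label{lem:div}
There is a linear map $R:L^2(\Omega_f)\to\mathbf H^1_*(\Omega_f)$ with $\dv R\eta=\eta$ and $\|\nabla R\eta\|^2\le2\|\eta\|^2$.
\end{lemma}

\begin{proof}
Expand $\eta=\sum_n\eta_n(x_3)e^{in\cdot x'}$, where $x'=(x_1,x_2)$ and $n\in(2\pi\mathbb Z)^2$. Let $h_n$ solve
\[
h_n'+|n|h_n=\eta_n\ \text{ on }(-1,0),\qquad h_n(-1)=0,
\]
and set
\[
R\eta=\sum_n\Big(-\frac{in}{|n|},\,1\Big)h_n(x_3)\,e^{in\cdot x'},
\]
reading $n/|n|$ as $0$ for $n=0$. The $n$th term vanishes on $\Gamma_f$ and has divergence $\eta_ne^{in\cdot x'}$. The terms for $n$ and $-n$ are complex conjugates. Taking the squared modulus of the ODE and integrating gives
\[
\|\eta_n\|^2=\|h_n'\|^2+|n|^2\|h_n\|^2+|n|\,|h_n(0)|^2 .
\]
By Parseval's identity, the series converges in $\mathbf H^1_*(\Omega_f)$ and
$\|\nabla R\eta\|^2\le2\sum_n\big(\|h_n'\|^2+|n|^2\|h_n\|^2\big)\le2\|\eta\|^2$.
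\end{proof}

\begin{lemma}\label{lem:var}
Let $[\bu,\bz]\in\bU\times W$ and $\bg\in H$. Then \eqref{interior} and \eqref{IC} hold for some $\pi\in L^2(\Omega_f)$ if and only if
\begin{equation}\label{var}
m(\bg,\phi)+a_E(\bu,\bxi)+b(\bz,\phi)=0\qquad\forall\,\phi\in W.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{var} defines a bounded functional $L$ on $\widetilde W$. For any $\pi\in L^2(\Omega_f)$, sorting terms by test function gives
\begin{align*}
L(\phi)-(\pi,\dv\bzeta)={}&(\rho_b\bg_b,\bxi)+(\sigma_b,\nabla\bxi)-(\bth,\bxi)_{\Gamma_I}\\
&+(c_0g_p+\alpha\dv\bw,q)+(k\nabla p,\nabla q)+((\bw-\bv)_3,q)_{\Gamma_I}\\
&+(\rho_f\bg_f,\bzeta)+(\sigma_f,\nabla\bzeta)+(\bth,\bzeta)_{\Gamma_I}.
\end{align*}
This vanishes for all smooth, compactly supported $\phi$ exactly when \eqref{interior} holds. In that case Green's formula (A2) reduces it to
\[
-\langle\sigma_b\be_3+\bth,\bxi\rangle_{\Gamma_I}-\langle k\partial_3p-(\bw-\bv)_3,q\rangle_{\Gamma_I}+\langle\sigma_f\be_3+\bth,\bzeta\rangle_{\Gamma_I}.
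\]
For $\phi\in\widetilde W$, the three traces range independently over $H^{1/2}(\Gamma_I)$. Hence \eqref{interior} and \eqref{IC} together are equivalent to
\begin{equation}\label{varpi}
L(\phi)=(\pi,\dv\bzeta)\qquad\forall\,\phi\in\widetilde W .
\end{equation}
This implies \eqref{var}, since $\dv\bzeta=0$ on $W$. Conversely, assume \eqref{var}, and define $\pi$ by the Riesz theorem through $(\pi,\eta)=L([\bo,0,R\eta])$ for $\eta\in L^2(\Omega_f)$. For $\phi\in\widetilde W$ we have $\phi-[\bo,0,R(\dv\bzeta)]\in W$, and \eqref{varpi} follows.
\end{proof}

\subsection{Domain and Properties of $\cA$}\label{sec:domain}

We first check that {\em $\cA$ is a well-defined operator in $X$}. By linearity, it suffices to show that if $\|\by\|_X=0$ in Definition \ref{def:A}, then $p=0$ and $\bg=0$ in $H$. Here $\bu,\bw,\bv$ and $c_0p$ vanish. Taking $\phi=\bz$ in \eqref{var} gives $b(\bz,\bz)=0$, so $p=0$ even if $c_0=0$. Now \eqref{interior} says that $\bg_b=\bo$, $c_0g_p=0$ and $\nabla\pi=-\rho_f\bg_f\in\bV$. Thus $\pi\in H^1(\Omega_f)$, and $\pi=0$ on $\Gamma_I$ by \eqref{IC}. Green's formula yields $\rho_f\|\bg_f\|^2=-(\bg_f,\nabla\pi)=0$, as required.

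Next we compare with \cite{AGW}, where $c_0>0$. Since $\nabla p\in\mathbf L^2$ and $\dv\sigma_f=\nu\Delta\bv-\nabla\pi$, Definition \ref{def:A} asks that
\[
\by\in\bU\times W,\qquad \dv\sigma^E(\bu)\in\mathbf L^2,\qquad\Delta p\in L^2,\qquad\nu\Delta\bv-\nabla\pi\in\bV,
\]
and that \eqref{IC} hold. The operator of \cite{AGW} has the same action, and its domain carries these conditions and two more. First, $\sigma_b\mathbf n$, $\partial_{\mathbf n}p$, $\bD(\bv)$ and $\pi$ must have laterally periodic traces in $H^{-1/2}$, and $\Delta\bv\cdot\mathbf n$ must have a trace in $H^{-3/2}$. Second, $\pi$ must be the solution, written there with Green's maps, of
\begin{equation}\label{bvp}
\Delta\pi=0\ \text{ in }\Omega_f,\qquad\partial_3\pi=\nu\Delta v_3\ \text{ on }\Gamma_f,\qquad\pi=p+2\nu\partial_3v_3\ \text{ on }\Gamma_I .
\end{equation}
The next result shows that both requirements hold automatically, so {\em the two operators coincide}. It is used for nothing else.

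\begin{proposition}\label{prop:reg}
If $\by\in\cD(\cA)$, then $\bu,p,\bv\in H^2$ and $\pi\in H^1$ on the respective slabs. Consequently the traces just listed exist, and \eqref{bvp} holds.
\end{proposition}

\begin{proof}
The fields $\sigma^E(\bu)$, $k\nabla p$ and $\sigma_f$ have divergence in $L^2$. By \eqref{IC}, their normal traces on $\Gamma_I$ lie in $H^{1/2}$. Green's formula therefore gives, for $\phi\in\widetilde W$ and a constant depending on $\by$,
\[
\big|a_E(\bu,\bxi)+k(\nabla p,\nabla q)+(\sigma_f,\nabla\bzeta)\big|\lesssim\|\phi\|+\|\phi\|_{H^{-1/2}(\Gamma_I)} .
\]
Let $\delta$ be a difference quotient in $x_1$ or $x_2$, with $L^2$ adjoint $\delta^*$. Replacing $\phi$ by $\delta^*\phi$ and using (A3), we find, uniformly in the step size,
\[
\big|a_E(\delta\bu,\bxi)+k(\nabla\delta p,\nabla q)+2\nu(\bD(\delta\bv),\bD(\bzeta))-(\delta\pi,\dv\bzeta)\big|\lesssim\|\phi\|_1 .
\]
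The choice $\phi=\delta[\bu,p,\bv]\in W$ bounds this triple in $H^1$. The choice $\phi=[\bo,0,R\delta\pi]$ then bounds $\delta\pi$ in $L^2$. So the tangential derivatives of $\nabla\bu$, $\nabla p$, $\nabla\bv$ and $\pi$ are in $L^2$.

The remaining derivatives are read from the equations. The first two equations of \eqref{interior} give $\partial_3^2\bu,\,\partial_3^2p\in L^2$, and $\dv\bv=0$ gives $\partial_3^2v_3\in L^2$. The third component of $\nu\Delta\bv-\nabla\pi\in\mathbf L^2$ then gives $\partial_3\pi\in L^2$, and the other two give $\partial_3^2\bv_\tau\in\mathbf L^2$.

Thus $\sigma_b$, $\nabla p$, $\bD(\bv)$ and $\pi$ are periodic $H^1$ functions, while $\Delta\bv$ is a solenoidal $L^2$ field and has a normal trace in $H^{-1/2}$. The first two relations of \eqref{bvp} restate $\nu\Delta\bv-\nabla\pi\in\bV$. The last is the normal part of $\sigma_f\be_3=-\bth$.
\end{proof}

\section{Semigroup Generation: Theorem \ref{th:1}}

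\subsection{Dissipativity}

For $\by\in\cD(\cA)$, take $\phi=\bz$ in \eqref{var}. By \eqref{diag},
\begin{equation}\label{diss}
(\cA\by,\by)_X=a_E(\bw,\bu)+m(\bg,\bz)=-b(\bz,\bz)\le0 .
\end{equation}

\subsection{Maximality}

For every $s>0$ and $\ell\in W'$ there is $\bz\in W$ with
\begin{equation}\label{LM}
s\,m(\bz,\phi)+s^{-1}a_E(\bw,\bxi)+b(\bz,\phi)=\langle\ell,\phi\rangle\qquad\forall\,\phi\in W.
\end{equation}
Indeed, the left side is a bounded bilinear form on $W$. By \eqref{diag}, its value at $\phi=\bz$ is at least
\[
s^{-1}\|\bw\|_E^2+k\|\nabla p\|^2+2\nu\|\bD(\bv)\|^2 .
\]
It is thus coercive by (A1), whatever the value of $c_0\ge0$, and the Lax-Milgram lemma (A4) applies.

Given $[\mathbf f,\mathbf h]\in X=\bU\times H$, solve \eqref{LM} with $s=1$ and $\langle\ell,\phi\rangle=m(\mathbf h,\phi)-a_E(\mathbf f,\bxi)$, and put $\bu=\bw+\mathbf f$. Then \eqref{LM} is \eqref{var} with $\bg=\bz-\mathbf h$. By Lemma \ref{lem:var}, $\by=[\bu,\bz]$ belongs to $\cD(\cA)$, and
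\[
\by-\cA\by=[\bu-\bw,\bz-\bg]=[\mathbf f,\mathbf h].
\]
So $\cA$ is dissipative and $I-\cA$ is onto. Theorem \ref{th:1} follows from the Lumer-Phillips theorem (A5). \qed

\section{Weak Solutions}

\subsection{Regular Solutions and Proof of Corollary \ref{coro}}\label{sec:regular}

Call $\by=[\bu,\bz]\in C^1([0,T];X)\cap C([0,T];\bU\times W)$ a {\em regular solution} with source $F\in C([0,T];G)$ if, at every time,
\begin{equation}\label{regular}
\bu_t=\bw,\qquad m(\bz_t,\phi)+a_E(\bu,\bxi)+b(\bz,\phi)=\langle F,\phi\rangle\qquad\forall\,\phi\in W.
\end{equation}
Taking $\phi=\bz$ and integrating in time gives \eqref{balance}. By (A1) and Young's inequality,
\[
|\langle F,\bz\rangle|\le e(t)+\tfrac12b(\bz,\bz)+C\|F\|_G^2
\]
with $C$ independent of $c_0$, so Gronwall's lemma gives \eqref{estimate}. A regular solution also satisfies \eqref{weak}. To see this, insert $\phi=\phi(t)$ in \eqref{regular}, split $\bz=[\bu_t,0,\bo]+[\bo,p,\bv]$ inside $b$, and integrate the terms containing $\bz_t$ and $\bu_t$ by parts in time.

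On $\cD(\cA)$ we have $\|\bw\|_E\le\|\cA\by\|_X$ and, by \eqref{diss}, $b(\bz,\bz)\le\|\cA\by\|_X\|\by\|_X$. The graph norm therefore dominates the norm of $\bU\times W$. With Lemma \ref{lem:var}, this shows that {\em every orbit starting in $\cD(\cA)$ is a regular solution with $F=0$.}

Under the hypotheses of Corollary \ref{coro}, (A5) provides a unique $\by\in C([0,T];\cD(\cA))\cap C^1([0,T];X)$ with
\[
\by_t=\cA\by+[\bo,\rho_b^{-1}\bF_b,c_0^{-1}S,\rho_f^{-1}\bF_f],\qquad\by(0)=\by_0 .
\]
By Definition \ref{def:A}, this equation is \eqref{system}--\eqref{IC}. As for the orbits, $\by$ is a regular solution, now with source $F$. This proves the corollary. \qed

\subsection{Proof of Theorem \ref{th:2}: Existence}

Let $j\ge1$ be an integer and $F_j\in G$. If $\bz_j$ solves \eqref{LM} with $s=j$ and $\ell=F_j$, then
\begin{equation}\label{particular}
e^{jt}\,[\,j^{-1}\bw_j,\ \bz_j\,]
\end{equation}
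is a regular solution with source $e^{jt}F_j$, as substitution in \eqref{regular} shows. Finite sums of such sources are dense in $L^2(0,T;G)$, by the Weierstrass theorem in the variable $e^t$. Choose such sums $F^n\to F$, and let $\widehat\by^n$ be the corresponding sums of the solutions \eqref{particular}. Since $\cD(\cA)$ is dense, there are $\mathbf a^n\in\cD(\cA)$ with $\widehat\by^n(0)+\mathbf a^n\to\by_0$ in $X$. Then
\[
\by^n(t)=\widehat\by^n(t)+e^{\cA t}\mathbf a^n
\]
is a regular solution with source $F^n$, and $\by^n(0)\to\by_0$.

Apply \eqref{estimate} to the differences of these solutions. It shows that $\by^n$ is Cauchy in $C([0,T];X)$, and that
\[
[\,p^n,\ \bv^n,\ (\bv^n-\bu^n_t)_\tau\,]\quad\text{is Cauchy in }L^2\big(0,T;Q\times\bV_1\times\mathbf L^2(\Gamma_I)\big).
\]
Let $[\bu,\bw,p,\bv]$ be the limit of $\by^n$. Then $\bu_t=\bw$ and $\bu(0)=\bu_0$. The traces of $\bu^n$ and $\bv^n$ converge in $L^2(0,T;\mathbf L^2(\Gamma_I))$, so the slip $(\bv^n-\bu^n_t)_\tau$ converges to $(\bv-\bu_t)_\tau$ as a distribution. Being Cauchy, it also converges in $L^2(0,T;\mathbf L^2(\Gamma_I))$. Every term of \eqref{weak}, \eqref{balance} and \eqref{estimate} is continuous under these strong convergences. Hence $[\bu,p,\bv]$ is a weak solution with all the stated properties.

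\subsection{Finishing the Proof of Theorem \ref{th:2}: Uniqueness}

Let $[\bu,p,\bv]$ be a weak solution with zero data, and set
\[
\mathbf r(t)=\int_0^t\bu\,ds,\qquad \bZ(t)=\int_0^t\bz\,ds=\Big[\bu(t),\int_0^tp\,ds,\int_0^t\bv\,ds\Big].
\]
Then $[\mathbf r,\bZ]\in W^{1,\infty}(0,T;X)$, and $\bZ(t)\in W$ for a.e.\ $t$. Test \eqref{weak} with $\big(\int_t^T\chi\,ds\big)\phi$, where $\chi\in C_c^\infty(0,T)$ and $\phi\in W$. By Fubini's theorem and the arbitrariness of $\chi$,
\[
m(\bZ_t,\phi)+a_E(\mathbf r,\bxi)+b(\bZ,\phi)=0\qquad\text{for a.e. }t .
\]
As $W$ is separable, the exceptional set can be taken independent of $\phi$. We may therefore choose $\phi=\bZ(t)$, whose first entry is $\mathbf r_t(t)$, and integrate:
\[
\tfrac12\big\|[\mathbf r(t),\bZ(t)]\big\|_X^2+\int_0^tb(\bZ,\bZ)\,ds=0 .
\]
Both terms are nonnegative. The first forces $\bu=\bo$, and by \eqref{diag} the second forces $p=0$ and $\bv=\bo$. \qed

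\section{Appendix}

These are the standard facts used above. Here $\Omega$ is either slab, with outer normal $\mathbf n$.

\begin{itemize}
\item[(A1)] {\em Poincar\'e and Korn} \cite[Chapter 6]{ciarlet}. One has $\|q\|_1\lesssim\|\nabla q\|$ on $H^1_*(\Omega)$, and $\|\bxi\|_1\lesssim\|\bD(\bxi)\|$ on $\mathbf H^1_*(\Omega)$.

\item[(A2)] {\em Traces and Green's formula} \cite[Chapter I, Section 1]{temam}. The trace maps $H^1(\Omega)$ boundedly onto $H^{1/2}(\partial\Omega)$. If $\mathbf a\in\mathbf L^2(\Omega)$ and $\dv\mathbf a\in L^2(\Omega)$, then $\mathbf a\cdot\mathbf n\in H^{-1/2}(\partial\Omega)$ is defined, and
\[
(\mathbf a,\nabla q)+(\dv\mathbf a,q)=\langle\mathbf a\cdot\mathbf n,q\rangle_{\partial\Omega}\qquad\forall\,q\in H^1(\Omega).
\]

\item[(A3)] {\em Difference quotients} (cf.\ \cite[Section 5.8.2]{evans}). Let $\delta f=h^{-1}[f(\cdot+h\be_j)-f]$ with $j\in\{1,2\}$. Uniformly in $h$, the maps $\delta$ and $\delta^*$ are bounded from $H^1(\Omega)$ to $L^2(\Omega)$, and from $H^{1/2}(\Gamma_I)$ to $H^{-1/2}(\Gamma_I)$. If $f\in L^2(\Omega)$ and $\sup_h\|\delta f\|<\infty$, then $\partial_jf\in L^2(\Omega)$. In our setting this follows from Parseval's identity, since the symbol $(e^{in_jh}-1)/h$ has modulus at most $|n_j|$ and tends to $in_j$.

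\item[(A4)] {\em Lax-Milgram} \cite[Section 6.2.1]{evans}. Let $B$ be a bounded bilinear form on a Hilbert space $W$ with $\|\bz\|_W^2\lesssim B(\bz,\bz)$. Then each $\ell\in W'$ equals $B(\bz,\cdot)$ for a unique $\bz\in W$.

\item[(A5)] {\em Lumer-Phillips} \cite[Chapter 1, Theorems 4.3 and 4.6]{pazy}. Let $\cA$ be a linear operator in a Hilbert space $X$, with $(\cA\by,\by)_X\le0$ on $\cD(\cA)$ and $I-\cA$ onto. Then $\cD(\cA)$ is dense, and $\cA$ generates a strongly continuous semigroup of contractions. Moreover \cite[Proposition 4.1.6]{CH}, for $\by_0\in\cD(\cA)$ and $\mathcal F\in W^{1,1}(0,T;X)$, the problem $\by_t=\cA\by+\mathcal F$, $\by(0)=\by_0$, has a unique solution in $C([0,T];\cD(\cA))\cap C^1([0,T];X)$. For $\mathcal F=0$ it is $e^{\cA t}\by_0$.
\end{itemize}

\small
\begin{thebibliography}{99}

\bibitem{AtE} W. Arendt and A.F.M. ter Elst, Sectorial forms and degenerate differential operators, {\em J. Operator Theory}, 67(1), pp.33--72, 2012.

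\bibitem{AD} G. Avalos and M. Dvorak, A new maximality argument for a coupled fluid-structure interaction, with implications for a divergence-free finite element method, {\em Applicationes Mathematicae}, 35(3), pp.259--280, 2008.

\bibitem{AGW} G. Avalos, E. Gurvich, and J.T. Webster, Weak and strong solutions for a fluid-poroelastic-structure interaction via a semigroup approach, {\em Math. Methods Appl. Sci.}, doi:10.1002/mma.10533, 2024. Numbering refers to arXiv:2401.03897.

\bibitem{AM} G. Avalos and Y. Mu, A revisiting of the pressure elimination for a fluid-structure PDE interaction and its implications, arXiv:2511.06615, 2025.

\bibitem{ARW} G. Avalos, G. Richard, and J.T. Webster, Semigroup solutions for a multilayered filtration system, arXiv:2602.01403, 2026.

\bibitem{AT} G. Avalos and R. Triggiani, The coupled PDE system arising in fluid/structure interaction. I. Explicit semigroup generator and its spectral properties, {\em Contemp. Math.}, 440, pp.15--54, 2007.

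\bibitem{AW} G. Avalos and J.T. Webster, Uniqueness of weak solutions for Biot-Stokes interactions, {\em Pure Appl. Anal.}, 7(4), pp.1111--1139, 2025; arXiv:2502.07061.

\bibitem{BGLT} V. Barbu, Z. Gruji\'c, I. Lasiecka, and A. Tuffaha, Existence of the energy-level weak solutions for a nonlinear fluid-structure interaction model, {\em Contemp. Math.}, 440, pp.55--82, 2007.

\bibitem{CH} T. Cazenave and A. Haraux, {\em An Introduction to Semilinear Evolution Equations}, Oxford University Press, 1998.

\bibitem{Ces} A. Cesmelioglu, Analysis of the coupled Navier-Stokes/Biot problem, {\em J. Math. Anal. Appl.}, 456(2), pp.970--991, 2017.

\bibitem{ciarlet} P.G. Ciarlet, {\em Linear and Nonlinear Functional Analysis with Applications}, SIAM, 2013.

\bibitem{evans} L.C. Evans, {\em Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{Fab} J. Fabricius, Stokes flow with kinematic and dynamic boundary conditions, arXiv:1702.03155, 2017.

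\bibitem{KC} J. Kuan and S. \v{C}ani\'c, Well-posedness of solutions to stochastic fluid-structure interaction, arXiv:2203.16109, 2022.

\bibitem{LLW} P. Lavagnino, A. Lee, and J.T. Webster, Weak solutions and inertial limits for quasi-static filtrations, arXiv:2605.15007, 2026.

\bibitem{pazy} A. Pazy, {\em Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{indiana} R.E. Showalter, Degenerate evolution equations and applications, {\em Indiana Univ. Math. J.}, 23(8), pp.655--677, 1974.

\bibitem{showfiltration} R.E. Showalter, Poroelastic filtration coupled to Stokes flow, in {\em Control Theory of Partial Differential Equations}, Chapman \& Hall/CRC, 2005.

\bibitem{temam} R. Temam, {\em Navier-Stokes Equations: Theory and Numerical Analysis}, American Mathematical Society, 2001.

\bibitem{Wil} J. Wilkening, Inf-sup estimates for the Stokes problem in a periodic channel, arXiv:0706.4082, 2007.

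\end{thebibliography}
\end{document}
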